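\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Pr{{\mathbb P}}
\def\E{{\mathbb E}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\lcm}{lcm}

\title{Distribution and Mean of the Fundamental Cycle\\ of a Periodic Box-Ball System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fundamental cycle $T$ of a periodic box-ball system with $N$ boxes started from a random state. Below half filling we determine the limit law of $\log T$, which consists of equally spaced Gaussian peaks, and every positive moment of $T$ up to a factor $N^{O(1)}$. At half filling we show that the logarithm of the mean of $T$ is of order $N^{1/3}(\log N)^{4/3}$.
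\end{abstract}

\section{Preface}

The box-ball system of Takahashi and Satsuma \cite{TS} is a cellular automaton in which groups of balls travel along a row of boxes and scatter like solitons. It inherits this behaviour from the KdV equation, of which it is an ultradiscrete limit \cite{TTMS}. Placing $N$ boxes on a ring gives the periodic box-ball system (pBBS) \cite{YT}. Its evolution permutes a finite set of states, and the first return time $T$ of a state is called its fundamental cycle.

Yoshihara, Yura and Tokihiro \cite{YYT} found an exact formula for $T$. Kuniba, Takagi and Takenouchi \cite{KTT} extended it to all the commuting evolutions; see also \cite{Takagi}. The formula is a least common multiple which varies erratically with the state, so it does not by itself tell us how long the cycles are. Mada and Tokihiro \cite{MT} proved that, at a fixed density of balls below $1/2$, almost all states satisfy the upper bound $\log T=O((\log N)^2)$. They also related the cycles of a special family of states to the Riemann hypothesis \cite{TM}. To our knowledge, neither a limit law for $T$ nor the growth of its mean has been obtained.

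In this article we fill the boxes independently with probability $\rho$ and address both questions. For $\rho<1/2$ put $\lambda=\log\frac{1-\rho}{\rho}$ and $\kappa=\lambda^{-1}\log N$, and let $s$ be the number of different soliton lengths. We prove that
\[
\log T=s\log\bigl((1-2\rho)N\bigr)-(\text{an explicit function of }N)+\sqrt{\kappa/2}\,(\log\kappa)\,Z,
\]
where $Z$ is asymptotically standard normal and independent of $s$, and $s-\kappa$ has an explicit discrete law with bounded spread (Theorem \ref{thm:law}). For every $\beta>0$ we prove that
\[
\log\E\,T^\beta=\Bigl(\beta+\frac{\beta^2}{2}\Bigr)\lambda\kappa^2-\kappa\log\log\kappa+O(\kappa)
\]
(Theorem \ref{thm:mean}). Thus the mean cycle is roughly the $3/2$-th power of a typical one. For $\rho=1/2$ we prove that $\log\E\,T^\beta\asymp N^{1/3}(\log N)^{4/3}$ (Theorem \ref{thm:half}).

These are counterparts of the theorems of Erd\H{o}s and Tur\'an \cite{ET} and of Goh and Schmutz \cite{GS} on the order of a random permutation. The negative binomial description of soliton numbers that we use is due to Ferrari and Gabrielli \cite{FG}, and the longest solitons on the line were studied by Levine, Lyu and Pike \cite{LLP}. A normal law with the same variance is known for the logarithm of the least common multiple of independent uniform integers \cite{BIM}. The integers that occur in the pBBS are strongly dependent, and our main tool is a family of small deformations of the conserved quantities which decouples their residues.

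Section 2 recalls the formula for $T$. Section 3 describes the solitons of a random state and introduces the deformations. The limit law is proved in section 4 and the moment estimates in section 5. Section 6 contains concluding remarks.

\section{The pBBS and its conserved quantities}

A state is a sequence of $N$ entries $0$ (empty box) or $1$ (ball) on a ring, with $M<N/2$ balls. Reading $1$ as an opening bracket and $0$ as a closing bracket, we match every $1$ with a $0$. One time step exchanges the two members of each matched pair. The number of unmatched $0$s is $\ell_0=N-2M$.

The simultaneous deletion of all adjacent pairs $10$ is called $10$-elimination. Write the number of pairs deleted by the $k$-th successive elimination as $m_k+m_{k+1}+\cdots$. Then $m_k$ is conserved, and it is the number of solitons of length $k$. We call $x=(\ell_0;m_1,m_2,\ldots)$ the {\it level} of the state. The levels are the sequences of nonnegative integers with $\ell_0\ge1$ and $\ell_0+2\sum km_k=N$. After $k$ eliminations the ring has size
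\begin{equation}\label{Pk}
P_k=\ell_0+2\sum_{j>k}(j-k)m_j=N-2\sum_{j\ge1}\min(j,k)\,m_j .
\end{equation}
In particular $P_0=N$ and $2m_k=P_{k-1}-2P_k+P_{k+1}$.

Let $J=\{k:m_k>0\}=\{L_1>\cdots>L_s\}$ be the set of soliton lengths. Note that $s\le\sqrt N$. With $L_{s+1}=0$ we put $\ell_j=L_j-L_{j+1}$ for $1\le j\le s$ and $N_j=P_{L_{j+1}}$ for $0\le j\le s$. The numbers $N_0=\ell_0,N_1,\ldots,N_s=N$ are thus the $P_k$ with $k\in J\cup\{0\}$. Let $T_*$ be the least positive integer such that
\begin{equation}\label{Tstar}
N_jN_{j-1}\ \text{ divides }\ \ell_j\ell_0T_*\qquad(1\le j\le s).
\end{equation}
We use the following known facts; see Proposition 2.2, Appendix A and Corollary 4.1 of \cite{YYT}, and section 4 of \cite{KTT}.

\begin{Proposition}\label{known}
A state of level $x$ with one marked unmatched $0$ is encoded bijectively by the position of the mark and, for each $k\in J$, a multiset of $m_k$ points of $\Z_{P_k}$. Hence the number of states of level $x$ is
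\begin{equation}\label{Omega}
\frac{N}{\ell_0}\prod_{k}\binom{P_k+m_k-1}{m_k}.
\end{equation}
All these states satisfy $T\le T_*$. Equality holds if none of the multisets is invariant under a nontrivial rotation.
\end{Proposition}

For example, $1101000$ has $m_1=m_2=1$ and $(N_0,N_1,N_2)=(1,3,7)$, so that $T=21$.

\begin{Lemma}\label{sym}
In any level, the proportion of states with $T\neq T_*$ is $O(\sqrt N/\ell_0)$.
\end{Lemma}
\begin{proof}
Consider multisets of $m\ge1$ points of $\Z_P$ and put $n=P+m$. Invariance under a rotation of order $g\ge2$ requires $g\mid P$ and $g\mid m$, so that $g\le n/2$. The proportion of invariant multisets is
\[
\binom{n/g}{m/g}\Big/\binom nm\le\binom{n/g}{m/g}^{1-g}\le(g/n)^{g-1}.
\]
The sum over $g$ is $O(1/n)$. It remains to use $P_k\ge\ell_0$ and $s\le\sqrt N$.
\end{proof}

Throughout, $p$ denotes a prime, $d$ a prime power and $\Lambda$ the von Mangoldt function. We use without comment the estimates $\sum_{d\le u}\Lambda(d)=O(u)$ and $\sum_{d\le u}\Lambda(d)/d=\log u+O(1)$. Put
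\[
V=\lcm_j(N_jN_{j-1}),\qquad G=\lcm_j\gcd(N_j,N_{j-1}),\qquad R=\sum_d\Lambda(d)(X_d-1)_+,
\]
where $X_d=\#\{0\le j\le s: d\mid N_j\}$.

\begin{Lemma}\label{compare}
If $M\ge1$, then $T_*\le V/\ell_0\le N^s$ and
\begin{equation}\label{cmp}
-(L_1-s)\le\log T_*-\sum_{j=1}^s\log N_j+R\le\log G .
\end{equation}
\end{Lemma}
\begin{proof}
Let $U=\lcm(N_0,\ldots,N_s)$, so that $\log U=\sum_{j=0}^s\log N_j-R$. By (\ref{Tstar}), $\ell_0T_*$ divides $V$, and $U$ divides $\ell_0T_*\prod_{j\ge1}\ell_j$. Also $V$ divides both $UG$ and $\prod_{j\ge0}N_j$. Finally $\sum_{j\ge1}\log\ell_j\le\sum_{j\ge1}(\ell_j-1)=L_1-s$.
\end{proof}

\section{Solitons in a random state}

Let each box be filled independently with probability $\rho$. We set $T=1$ if $M\ge N/2$. For $\rho<1/2$ put $q=\rho/(1-\rho)=e^{-\lambda}$ and
\[
\theta_k=\frac{q^k}{(1+q+\cdots+q^k)^2},\qquad a_k=\frac{\theta_k}{1-\theta_k},\qquad
b_k(P,m)=\binom{P+m-1}{m}\theta_k^m(1-\theta_k)^P .
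\]
Thus $b_k(P,\cdot)$ is the negative binomial law with mean $a_kP$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{theta}
(1-q)^2q^k\le\theta_k\le\min\Bigl(q^k,\ \frac1{(k+1)^2},\ \frac{4q^{k/2}}{k^2}\Bigr),\qquad a_k\le\tfrac43\theta_k .
\end{equation}
The probability of a level $x$ is
\begin{equation}\label{weight}
w(x)=\frac N{\ell_0}\prod_{k\ge1}b_k(P_k,m_k).
\end{equation}
This is a periodic form of the description in \cite{FG}, and we verify it in Appendix A.

\begin{Lemma}\label{product}
Let $\varphi_k\ge0$ be a function of $(\ell_0,m_k,m_{k+1},\ldots)$ such that $\sum_{m_k}b_k(P_k,m_k)\varphi_k\le C_k$ whenever $P_k\le N$. Then
\[
\sum_xw(x)\prod_{k\le N}\varphi_k\le N^2\prod_{k\le N}C_k .
\]
\end{Lemma}
\begin{proof}
In (\ref{weight}) we bound $N/\ell_0$ by $N$ and omit the factors with $k>N$. Define $P_k$ by the first expression in (\ref{Pk}), which does not involve $m_1,\ldots,m_k$. Drop the condition $P_0=N$, but keep $P_k\le N$ for $k\ge1$. Now sum over $m_1,m_2,\ldots,m_N$ in this order, and finally over $\ell_0\le N$.
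\end{proof}

From here until Case 2 of section 5, $\rho<1/2$ is fixed and $N\to\infty$. Positive constants $c$, $C$ and implied constants may depend on $\rho$, and later on $\beta$. We put
\[
\kappa=\frac{\log N}\lambda,\quad \mu_k=Nq^k=q^{k-\kappa},\quad \nu_k=(1-2\rho)(1-q)^2\mu_k,
\]
\[
h=\kappa^{1/10},\quad K=\lfloor\kappa-h\rfloor,\quad H=\lfloor e^{\lambda h/10}\rfloor,\quad H_0=\lfloor N^{1/3}\rfloor .
\]
Note that $H$ exceeds every fixed power of $\kappa$, and that $\mu_K\ge H^{10}$.

\begin{Definition}
A level is $C$-regular if $|\ell_0-(1-2\rho)N|\le C\kappa\sqrt N$, if $m_k=0$ for $k>\kappa^2$, and if
\[
|m_k-a_kP_k|\le C(\kappa\sqrt{\mu_k}+\kappa^2)\qquad(1\le k\le\kappa^2).
\]
A $1$-regular level is simply called regular.
\end{Definition}

For fixed $C$, a $C$-regular level satisfies
\begin{equation}\label{reg}
m_k\asymp\mu_k\quad(k\le K),\qquad P_k-\ell_0=O(\mu_k+\kappa^6)\quad(k\ge0).
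\end{equation}

\begin{Lemma}
The level is regular with probability $1-O(e^{-c\kappa^2})$.
\end{Lemma}
\begin{proof}
The condition on $\ell_0$ follows from Hoeffding's inequality. For $P\le N$, the law $b_k(P,\cdot)$ is that of a sum of $P$ geometric variables, with total mean at most $2\mu_k$. Chernoff's bound gives probability at most $2e^{-c\kappa^2}$ to a deviation larger than $\kappa\sqrt{\mu_k}+\kappa^2$. Markov's inequality gives probability at most $2\mu_k$ to $m>0$. Apply Lemma \ref{product} to one $k$ at a time, and sum over $k$. The factor $N^2=e^{2\lambda\kappa}$ is absorbed.
\end{proof}

We now introduce two deformations of a level. Let $\mathcal B$ be the set of integer vectors $t=(t_0,t_1,\ldots,t_{K-1})$ with $0\le t_0<H_0$ and $0\le t_k<H$ for $k\ge1$. Put $t_k=0$ for $k\ge K$. We define $x+t$ by
\[
P_0\mapsto P_0,\qquad P_k\mapsto P_k+2t_0+2t_k\quad(k\ge1).
\]
Then $\ell_0$ increases by $2t_0$, $m_1$ changes by $-t_0-2t_1+t_2$, and $m_k$ changes by $t_{k-1}-2t_k+t_{k+1}$ for $k\ge2$. Secondly, for $K<k\le\kappa^2$ we obtain $x^{(k)}$ from $x$ by replacing $k$ solitons of length one with one soliton of length $k$.

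\begin{Lemma}\label{ratio}
Fix $C$. Uniformly for $C$-regular $x$, for $t\in\mathcal B$ and for $K<k\le\kappa^2$, both $x+t$ and $x^{(k)}$ are $(C+1)$-regular levels, $x+t$ has the same set $J$ as $x$, and
\[
w(x+t)=(1+o(1))\,w(x),\qquad w(x^{(k)})=(1+o(1))\,\frac{\nu_k}{m_k+1}\,w(x).
\]
\end{Lemma}
\begin{proof}
We change the arguments of each factor $b_j$ by unit steps, using
\begin{equation}\label{steps}
\frac{b_j(P+1,m)}{b_j(P,m)}=1+(1-\theta_j)\frac{m-a_jP}{P},\qquad
\frac{b_j(P,m+1)}{b_j(P,m)}=\frac{\theta_j(P+m)}{m+1}.
\end{equation}
In passing to $x+t$, each $P_j$ and $m_1$ change by $O(H_0)$, and $m_2,\ldots,m_K$ change by $O(H)$. Therefore $m_j-a_jP_j$ changes by $O(\sqrt{\mu_j})$. Regularity persists along the way, and $m_1,\ldots,m_K$ stay positive.

The first ratio in (\ref{steps}) is then $1+O(\kappa/\sqrt N)$ for $j\le\kappa^2$, and it equals $1-\theta_j$ for larger $j$. The second ratio is $1+O(\kappa/\sqrt{\mu_j})$ for $j\le K$. The factor $N/\ell_0$ changes by $1+O(H_0/N)$. Altogether
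\[
\log\frac{w(x+t)}{w(x)}=O\Bigl(\frac{\kappa^3H_0}{\sqrt N}+\frac{\kappa^2H}{\sqrt{\mu_K}}\Bigr)=o(1).
\]

In passing to $x^{(k)}$, the numbers $m_1$ and $P_1,\ldots,P_{k-1}$ change by at most $2k$, while $\ell_0$ and the other $P_j$ are fixed. Thus $m_j-a_jP_j$ changes by at most $\kappa^2$ for $j\ge2$, and by $O(\kappa^2)$ for $j=1$. The factors with $j<k$ contribute $1+O(\kappa^5/\sqrt N)$ to the ratio. The $k$-th factor contributes $\theta_k(P_k+m_k)/(m_k+1)$, and $\theta_k(P_k+m_k)\sim\nu_k$ by (\ref{reg}).
\end{proof}

\begin{Corollary}\label{average}
Choose a regular level $x$ with probability proportional to $w(x)$, and independently a uniform $t\in\mathcal B$. Then the law of $x+t$ is within $o(1)$ of the law of the random level in total variation.
\end{Corollary}
\begin{proof}
For each $t$ the map $x\mapsto x+t$ is injective. Hence the law of $x+t$ is at most $(1+o(1))w$ pointwise.
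\end{proof}

Let $J^*$ be a random set which contains each $k\ge1$ independently with probability $1-e^{-\nu_k}$, and let $S=\#J^*$. Since $\nu_k\asymp q^{k-\kappa}$, both $S-\kappa$ and $\max J^*-\kappa$ are bounded in probability.

\begin{Proposition}\label{poisson}
Uniformly in $A'\subset\Z$ and in families $\mathcal J$ of finite sets,
\[
\Pr(M\in A',\ J\in\mathcal J)=\Pr(M\in A')\,\Pr(J^*\in\mathcal J)+o(1).
\]
\end{Proposition}
\begin{proof}
It suffices to treat a subsequence along which $\Pr(M\in A')\ge c$ and $\kappa-\lfloor\kappa\rfloor$ converges. Let $\Pr'$ be the law conditioned on $M\in A'$. The map $x\mapsto x^{(k)}$ preserves $M$, and it is a bijection from the levels with $m_1\ge k$ to those with $m_k\ge1$. If $x^{(k)}$ is regular, then $x$ is $2$-regular. So Lemma \ref{ratio} gives, for $K<k\le\kappa^2$,
\[
\Pr'(\text{regular},\ m_k=0)\le2/\nu_k,\qquad \E'[m_k;\ \text{regular}]\le2\nu_k .
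\]
Consequently, for a fixed integer $I$, with probability $1-O(q^I)-o(1)$ the set $J$ contains every $k<\lfloor\kappa\rfloor-I$ and no $k>\lfloor\kappa\rfloor+I$. The same is true of $J^*$.

The second bound also shows that the vector $\mathbf m=(m_k)_{|k-\lfloor\kappa\rfloor|\le I}$ is tight. For a fixed vector $\mathbf n$ and the unit vector $\mathbf e_k$, Lemma \ref{ratio} gives
\[
(n_k+1)\,\Pr'(\mathbf m=\mathbf n+\mathbf e_k)=\nu_k\,\Pr'(\mathbf m=\mathbf n)+o(1).
\]
This recursion forces every limit law of $\mathbf m$ to be a product of Poisson laws with parameters $\lim\nu_k$. Letting $I\to\infty$ completes the proof.
\end{proof}

\section{Distribution of the fundamental cycle}

Let $\Phi$ be the standard normal distribution function, and put
\begin{gather*}
\Psi(u)=\sum_d\Lambda(d)\Bigl(\frac ud-1+e^{-u/d}\Bigr),\qquad \sigma=\sqrt{\kappa/2}\,\log\kappa,\\
B=(-1)^N\kappa\log2+\sum_{d\mid N}\Lambda(d)\bigl(1-e^{-\kappa/d}\bigr).
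\end{gather*}
Here $\Psi(\kappa)=O(\kappa\log\kappa)$ and $B=O(\kappa)$.

\begin{Theorem}\label{thm:law}
Let $0<\rho<1/2$, and define $Z$ by
\[
\log T=s\log\bigl((1-2\rho)N\bigr)-\Psi(\kappa)-B+\sigma Z .
\]
Then, uniformly in $A,A'\subset\Z$ and in real $u$,
\[
\Pr(M\in A',\ s\in A,\ Z\le u)=\Pr(M\in A')\,\Pr(S\in A)\,\Phi(u)+o(1).
\]
\end{Theorem}

Since $\sigma=o(\log N)$, the law of $\log T$ splits into well separated Gaussian peaks. Their spacing is $\log((1-2\rho)N)$, and their masses are the probabilities $\Pr(S=j)$. As $A'$ is arbitrary, the same law holds for a uniform state with a prescribed number $M$ of balls, for all $M$ outside a set of binomial probability $o(1)$.

The proof rests on two Lemmas. In both we fix a regular level $x$ with $L_1\le\kappa+h$ and take $t$ uniform in $\mathcal B$. All quantities refer to $x+t$, and all estimates are uniform in $x$.

Call $k\in J$ {\it low} if $k<K$ and {\it high} otherwise. Every $k$ with $1\le k<K$ is low, and there are $O(h)$ high indices. Put $y=\kappa^4$ and
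\[
Y_d=\#\{k\text{ low}:d\mid P_k\},\qquad R'=\sum_{d\le y}\Lambda(d)\bigl(Y_d+\one_{d\mid N}-1\bigr)_+ .
\]

\begin{Lemma}\label{reduce}
We have $\E\,\bigl|\log T_*-s\log((1-2\rho)N)+R'\bigr|=O(\sqrt\kappa)$.
\end{Lemma}
\begin{proof}
By (\ref{reg}), $\sum_{j\ge1}\log N_j=s\log((1-2\rho)N)+O(1)$. Also $L_1-s=O(h)$. In view of (\ref{cmp}) it suffices to estimate $R-R'$ and $\log G$, which are nonnegative.

For every $k\in J$ we have
\begin{equation}\label{div}
\Pr(d\mid P_k)\le\frac2d+\frac1H .
\end{equation}
For high $k$ this is seen by varying $t_0$. For low $k$ it is seen by varying $t_k$, so it remains true conditionally on all the other $P_j$. Now $\sum_{d\mid n}\Lambda(d)\le\log N$ for $n\le N$. Hence for distinct $k,k'\in J\cup\{0\}$ which are not both high,
\begin{equation}\label{large}
\E\sum_{d>y}\Lambda(d)\one_{d\mid P_k,\ d\mid P_{k'}}\le\frac{3\log N}{y}=O(\kappa^{-3}).
\end{equation}
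If both indices are high, then $0<|P_k-P_{k'}|\le e^{O(h)}$ by (\ref{reg}), so that
\begin{equation}\label{highpair}
\log\gcd(P_k,P_{k'})=O(h).
\end{equation}

Since $(X_d-1)_+\le\binom{X_d}2$, the terms of $R$ with $d>y$ have total mean $O(h^3)$. Removing the high indices from the terms with $d\le y$ leaves $R'$, and by (\ref{div}) this changes the mean by $O(h\log\kappa)$. Thus $\E(R-R')=O(h^3)$.

Next, $\log G$ is the sum of $\Lambda(d)$ over the $d$ that divide two consecutive $N_j$. The terms with $d\le\sqrt\kappa$ give $O(\sqrt\kappa)$. Consecutive pairs of high indices give $O(h^2)$ by (\ref{highpair}). The pair $(0,1)$ gives $O(\log\kappa)$ in the mean, by (\ref{div}) and (\ref{large}). The remaining pairs are $(k,k+1)$ with $k$ low. Their terms with $d>\sqrt\kappa$ have mean at most
\[
\kappa\sum_{\sqrt\kappa<d\le y}\Lambda(d)(3/d)^2+O(\kappa^{-2})=O(\sqrt\kappa).\qedhere
\]
\end{proof}

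\begin{Lemma}\label{clt}
Conditionally on $t_0$, and uniformly in $t_0$, the variable $(R'-\Psi(\kappa)-B)/\sigma$ is asymptotically standard normal.
\end{Lemma}
\begin{proof}
Let $n=K-1$ and
\[
F=\sum_{3\le p\le\kappa}(Y_p-n/p)\log p .
\]
We compare the low $P_k$ with a model in which they are independent and uniform among the residues with the parity of $N$. For an even modulus $D$, the two joint laws of the residues differ by $O(\kappa D/H)$ in total variation. A fixed joint moment of $F$ and $R'$ expands into $\kappa^{O(1)}$ terms of size $\kappa^{O(1)}$, each determined by the residues to a modulus $\kappa^{O(1)}$. Such moments can therefore be computed in the model with error $o(1)$.

In the model different primes are independent, and $Y_d$ is binomial with parameters $n$ and $\pi_d$. Here $\pi_d=1/d$ for odd $d$. For even $d$, $\pi_d$ is $2/d$ if $N$ is even and $0$ if $N$ is odd. We have
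\[
\bigl(Y_d+\one_{d\mid N}-1\bigr)_+=Y_d-\one_{d\nmid N}\one_{Y_d\ge1},
\]
and so
\[
\E R'=\sum_{d\le y}\Lambda(d)\Bigl(n\pi_d-\one_{d\nmid N}\bigl(1-(1-\pi_d)^n\bigr)\Bigr).
\]
The even $d$ contribute $(1+(-1)^N)\,n\log2+O(\log\kappa)$. Replacing $n$ by $\kappa$ costs $O(h\log\kappa)$. For odd $d$, replacing $(1-1/d)^\kappa$ by $e^{-\kappa/d}$ costs $O(\sum_d\Lambda(d)\kappa d^{-2}e^{-\kappa/d})=O(1)$. The even $d$ contribute $\kappa\log2+O(\log\kappa)$ to the two sums in $\Psi(\kappa)+B$, and the terms $d>y$ of these sums are $o(1)$. Hence
\begin{equation}\label{meanR}
\E R'=\Psi(\kappa)+B+O(h\log\kappa).
\end{equation}

We next bound the variance of $R'-F$, one prime at a time. Let $p\le\kappa$. The sum $\sum_{a\ge2}Y_{p^a}$ has standard deviation $O(\sqrt\kappa/p)$. The variable $\one_{Y_d\ge1}$ has variance at most $\min(n\pi_d,e^{-n\pi_d})$, so these standard deviations sum to $O(1)$ over the powers of $p$. Including the term $Y_2\log 2$, the primes $p\le\kappa$ contribute
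\[
O\Bigl(\kappa+\sum_{p\le\kappa}(1+\kappa/p^2)\log^2p\Bigr)=O(\kappa\log\kappa).
\]
For $p>\kappa$ we use $\E(Y_d-1)_+^2\le\E\,Y_d(Y_d-1)\le\kappa^2/d^2$ when $d\nmid N$, and $\mathrm{Var}\,Y_d\le\kappa/d$ when $d\mid N$. These primes contribute
\[
O\Bigl(\kappa^2\sum_{p>\kappa}\frac{\log^2p}{p^2}+\log y\sum_{p\mid N}\log p\Bigr)=O(\kappa\log\kappa).
\]
Together with (\ref{meanR}), this shows that $(R'-\Psi(\kappa)-B-F)/\sigma\to0$ in $L^2$.

Finally, in the model $F$ is a sum of independent centred variables bounded by $\log\kappa$, and
\[
\mathrm{Var}\,F=n\sum_{3\le p\le\kappa}\frac{\log^2p}{p}\Bigl(1-\frac1p\Bigr)\sim\sigma^2 .
\]
Its $r$-th cumulant is $O((\log\kappa)^{r-2}\sigma^2)=o(\sigma^r)$ for $r\ge3$. So all moments of $F/\sigma$ converge to those of the normal law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
By Lemma \ref{sym} we may replace $T$ by $T_*$, which depends only on the level. By Corollary \ref{average} we may replace the random level by $x+t$. By Proposition \ref{poisson} we may assume that $L_1\le\kappa+h$. The values of $M$ and $s$ at $x+t$ are determined by $(x,t_0)$. Lemmas \ref{reduce} and \ref{clt} show that $Z$ is asymptotically standard normal conditionally on $(x,t_0)$, except for a set of $(x,t_0)$ of probability $o(1)$. The joint law of $M$ and $s$ is given by Proposition \ref{poisson}.
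\end{proof}

The function $\Psi$ also occurs in the theory of random permutations, where its connection with the zeros of $\zeta$ is known \cite{Zach,SZ}. Here that connection gives a version, for almost all states, of the phenomenon found in \cite{TM}. The proof is in Appendix B.

\begin{Corollary}\label{RH}
Theorem \ref{thm:law} remains true with $\Psi(\kappa)$ replaced by $\kappa\log\kappa-\kappa$ if and only if the Riemann hypothesis holds.
\end{Corollary}

\section{Mean of the fundamental cycle}

The moments of $T$ are governed by rare states which carry a long run of solitons of consecutive lengths. Their growth is very different below and at half filling, and we treat the two cases separately.

\bigskip\noindent{\large\bf Case 1}\quad{\it Density below one half}

\begin{Theorem}\label{thm:mean}
For fixed $0<\rho<1/2$ and $\beta>0$,
\[
\log\E\,T^\beta=\Bigl(\beta+\frac{\beta^2}2\Bigr)\frac{(\log N)^2}{\lambda}-\frac{\log N\,\log\log\log N}{\lambda}+O(\log N).
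\]
\end{Theorem}

The two halves of the Theorem are the following Propositions.

\begin{Proposition}\label{upper}
We have $\log\E\,T^\beta\le(\beta+\beta^2/2)\lambda\kappa^2-\kappa\log\log\kappa+O(\kappa)$.
\end{Proposition}
\begin{proof}
The states with $\ell_0<(1-2\rho)N/2$ have probability $O(e^{-cN})$, and $T\le N^{\sqrt N}$ always. We may therefore discard them.

Put $y_0=\kappa^{1/20}$. Let $D$ be the product of the odd primes $p\le y_0$, so that $D=e^{O(y_0)}$, and write $r(n)=\gcd(n,D)$. The exponent of a prime in $V$ comes from only two of the $N_j$. Hence $V\le D^2\prod_{j=0}^sN_j/r(N_j)$. Since $N/r(P_k)\ge1$ for every $k$, Lemma \ref{compare} gives
\[
T\le e^{O(\kappa)}\prod_{k=1}^K\frac{N}{r(P_{k-1})}\prod_{k>K}N^{\one_{m_k>0}}.
\]
We apply Lemma \ref{product}, taking for $\varphi_k$ the $\beta$-th power of the $k$-th factor, multiplied by the indicator of $\ell_0\ge(1-2\rho)N/2$.

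For $k\le K$ the law $b_k(P_k,\cdot)$ is log-concave with variance at least $c\mu_K$. It is therefore unimodal with maximum $O(\mu_K^{-1/2})$, and each residue class modulo $D$ has probability $1/D+O(\mu_K^{-1/2})$. Given $\ell_0,m_{k+1},m_{k+2},\ldots$, the number $P_{k-1}$ is a constant plus $2m_k$. By Mertens' theorem we can take
\[
C_k=N^\beta\Bigl(\prod_{3\le p\le y_0}\Bigl(1-\frac{1-p^{-\beta}}p\Bigr)+O(D\mu_K^{-1/2})\Bigr)\le\frac{CN^\beta}{\log\kappa}.
\]
For $k>K$ we take $C_k=1+N^\beta\min(1,2\mu_k)$. Then
\begin{align*}
\sum_{k\le\kappa}\log C_k&\le\beta\lambda\kappa^2-\kappa\log\log\kappa+O(\kappa),\\
\sum_{k>\kappa}\log C_k&\le\sum_{k>\kappa}\log\bigl(1+2q^{k-(1+\beta)\kappa}\bigr)=\tfrac12\beta^2\lambda\kappa^2+O(\kappa).\qedhere
\end{align*}
\end{proof}

For the lower bound we choose the long solitons so that the corresponding $N_j$ are consecutive values of a quadratic polynomial. As with Euler's polynomial $i^2+i+41$, these values will have no small odd prime factor.

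\begin{Proposition}\label{lower}
For fixed $\beta>0$ there is a constant $C$ such that
\[
\Pr\bigl(\log T\ge(1+\beta)\lambda\kappa^2-C\kappa\bigr)\ge\exp\bigl(-\tfrac12\beta^2\lambda\kappa^2-\kappa\log\log\kappa-C\kappa\bigr).
\]
\end{Proposition}
\begin{proof}
By Proposition \ref{poisson}, the regular levels with $J=\{1,\ldots,\lfloor\kappa\rfloor\}$ have total probability at least $c$. Put $K_1=\lfloor(1+\beta)\kappa\rfloor$, and apply to each of these levels the deformations $x\mapsto x^{(k)}$ for $\kappa<k\le K_1$. The numbers $m_1$ and $P_j$ change by $O(\kappa^2)$ in total, so all levels along the way are $C$-regular for a fixed $C$. By Lemma \ref{ratio}, the resulting levels $x'$ have total probability at least
\begin{equation}\label{cost}
e^{-O(\kappa)}\prod_{\kappa<k\le K_1}\nu_k=\exp\bigl(-\tfrac12\beta^2\lambda\kappa^2-O(\kappa)\bigr).
\end{equation}

Fix $x'$ and consider $x'+t$ with $t\in\mathcal B$. It has $s=L_1=K_1$, so (\ref{cmp}) gives
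\begin{equation}\label{TR}
\log T_*\ge(1+\beta)\lambda\kappa^2-O(\kappa)-R .
\end{equation}
Call $k$ {\it low} if $1\le k<K$, {\it middle} if $K\le k\le\kappa$, and {\it top} if $\kappa<k\le K_1$. For the top indices (\ref{Pk}) reads
\[
P_{K_1-i}=\ell_0+i(i+1),
\]
where $\ell_0$ refers to $x'+t$.

Let $Q$ be the product of the odd primes $p\le y_1=\frac1{10}\log N$, so that $Q\le4^{y_1}\le N^{1/6}$. We sample $t$ in two steps. First, $t_0$ is uniform in a residue class modulo $Q$ for which $1-4\ell_0$ is a quadratic non-residue of every prime factor of $Q$. Since $4P_{K_1-i}=(2i+1)^2-(1-4\ell_0)$, all top $P_k$ are then prime to $Q$. Second, given $t_0$, the low $t_k$ are independent and uniform subject to $\gcd(P_k,Q)=1$.

We use the fundamental lemma of the sieve \cite[Theorem 2.5]{HR} in the following form. Among $n\ge\sqrt H$ consecutive terms of an arithmetic progression whose difference is prime to $Q$, the number of terms prime to $Q$ is $\asymp n/\log\kappa$. It follows that the density of our sampling law with respect to the uniform law on $\mathcal B$ is at most
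\begin{equation}\label{dens}
2Q\,(C\log\kappa)^K\le\exp\bigl(\kappa\log\log\kappa+O(\kappa)\bigr).
\end{equation}
Let $d$ be prime to $Q$, and put $y=\kappa^4$ as before. Applying the same lemma to the multiples of $d$ when $d\le y$, and counting them trivially when $d>y$, we get
\begin{equation}\label{div2}
\Pr(d\mid P_k)\le\frac Cd\quad(d\le y),\qquad \Pr(d\mid P_k)\le\frac{C\log\kappa}y\quad(d>y).
\end{equation}
For low $k$ this holds conditionally on all the other $P_j$. For middle and top $k$ it holds because $t_0$ runs through at least $H$ consecutive terms of a progression of difference $Q$.

We claim that $\E R=O(\kappa)$ under the sampling law. We have
\[
R\le\log N+\sum_{k=1}^{K_1}\sum_{a\ge1}\one_{2^a\mid P_k}\log2+\sum_{1\le k<k'\le K_1}\ \sum_{d\text{ odd}}\Lambda(d)\one_{d\mid P_k,\ d\mid P_{k'}} .
\]
The second term has mean $O(\kappa)$ by (\ref{div2}). In the third term, $d$ must be a power of a prime greater than $y_1$ unless both indices are middle. There are four kinds of pairs.
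\begin{enumerate}
\item If $k$ is low, the pair has mean at most
\[
C\sum_{d>y_1}\frac{\Lambda(d)}{d^2}+\frac{C\log\kappa\,\log N}{y}=O(1/\kappa).
\]
These pairs give $O(\kappa)$ in total.
\item Pairs of middle indices give $O(h^3)$, as in (\ref{highpair}).
\item For a middle and a top index, $d$ divides the difference $P_k-P_{k'}\le e^{O(h)}$, which does not depend on $t$. Each such $d$ occurs with probability $O(1/y_1)$. The $O(h\kappa)$ pairs give $O(h^2)$.
\item For two top indices, $d=p^a$ divides $(i-i')(i+i'+1)$. Hence $p=O(\kappa)$ and $a=O(1)$. The congruence $\ell_0+i(i+1)\equiv0$ has at most two roots modulo $p$, so a prime $p>y_1$ divides $O(1)$ top numbers. These pairs give $O(\sum_{p\le C\kappa}\log p)=O(\kappa)$.
\end{enumerate}
This proves the claim.

By Markov's inequality and (\ref{dens}), $R\le C\kappa$ for a proportion at least $\exp(-\kappa\log\log\kappa-O(\kappa))$ of all $t\in\mathcal B$. For each $t$ the map $x'\mapsto x'+t$ is injective, and $w(x'+t)\ge w(x')/2$. We sum over $x'$, average over $t$, and use (\ref{cost}) and (\ref{TR}). This gives the assertion with $T_*$ in place of $T$, and Lemma \ref{sym} completes the proof.
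\end{proof}

Theorem \ref{thm:mean} follows, since $\beta(1+\beta)-\beta^2/2=\beta+\beta^2/2$. We also obtain the upper tail of $T$.

\begin{Corollary}
For fixed $u>0$,
\[
\log\Pr\Bigl(\log T\ge(1+u)\frac{(\log N)^2}\lambda\Bigr)\sim-\frac{u^2}{2}\,\frac{(\log N)^2}{\lambda}.
\]
\end{Corollary}
\begin{proof}
For the upper bound, use Markov's inequality and Proposition \ref{upper} with $\beta=u$. For the lower bound, use Proposition \ref{lower} with $\beta>u$ and let $\beta$ decrease to $u$.
\end{proof}

\bigskip\noindent{\large\bf Case 2}\quad{\it Half filling}

\medskip
Now all $2^N$ sequences are equally likely. We compare this measure with the weight $w$ for an auxiliary parameter $q=e^{-\lambda}$, where $\lambda\to0$ as $N\to\infty$. Of section 3 we use only (\ref{theta}), (\ref{weight}), (\ref{steps}) and Lemma \ref{product}, which hold for every $q<1$. The probability of a level $x$ at half filling is
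\begin{equation}\label{tilt}
\bigl(\cosh\tfrac\lambda2\bigr)^Ne^{-\lambda\ell_0/2}\,w(x),
\end{equation}
which lies between $e^{-\lambda\ell_0/2}w(x)$ and $e^{\lambda^2N/8}w(x)$.

\begin{Theorem}\label{thm:half}
For $\rho=1/2$ and fixed $\beta>0$,
\[
\log\E\,T^\beta\asymp N^{1/3}(\log N)^{4/3}.
\]
\end{Theorem}
\begin{proof}
Put $\delta=\beta/1000$, and define $\lambda$ by $\lambda^3N=100\,\delta^2(\log N)^2$. Put
\[
n=\lfloor\delta\lambda^{-1}\log N\rfloor,\qquad n'=\lfloor n\sqrt{\log N}\rfloor .
\]
Then $n^2\le\lambda N/100$, $\lambda^2N\sim100\,\delta\,n\log N$ and $n\log N\asymp N^{1/3}(\log N)^{4/3}$.

For the upper bound we use $T\le N^s$, (\ref{tilt}) and Lemma \ref{product}. They give
\[
\log\E\,T^\beta\le\frac{\lambda^2N}8+O(\log N)+\sum_{k\ge1}\log\bigl(1+N^\beta\min(1,2Nq^k)\bigr)=O(n\log N).
\]

For the lower bound, let $\mathcal E$ be the set of levels with $\lambda N/3\le\ell_0\le\lambda N$. Under $w$ the number $\ell_0$ is $N\tanh(\lambda/2)+O(\sqrt N)$ in probability, so $w(\mathcal E)\to1$. For $x\in\mathcal E$ and an integer $0\le t<n'$, form $x_t$ by adding $t$ solitons of length one and one soliton of each length $k\in(n,2n]$, and reducing $\ell_0$ accordingly. By (\ref{Pk}), each $P_j$ with $j\ge1$ decreases by an amount $\Delta_j$ which does not depend on $x$, and
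\begin{equation}\label{Delta}
\Delta_j\le4jn',\qquad\Delta_j\le4n^2\le\ell_0/8 .
\end{equation}

We first show that $x_t$ often has a long cycle. The $n$ numbers $P_k-\Delta_k$ with $n<k\le2n$ are distinct and at least $N^{2/3-o(1)}$. Each has the form $\text{constant}-2t$. Let $R_t$ be the logarithm of their product divided by their least common multiple. Separating $d\le n'$ from $d>n'$ as in Lemma \ref{reduce}, we find that the average of $R_t$ over $t$ is at most
\[
n\sum_{d\le n'}\Lambda(d)\Bigl(\frac{\gcd(2,d)}d+\frac1{n'}\Bigr)+\frac{3n^2\log N}{n'}=\Bigl(\frac13+o(1)\Bigr)n\log N .
\]
So $R_t\le\frac12n\log N$ for at least a quarter of the values of $t$. All lengths in $(n,2n]$ occur in $x_t$. By (\ref{Tstar}), the least common multiple above therefore divides the value of $\ell_0T_*$ at $x_t$. Hence we can fix $t$ and $\mathcal E'\subset\mathcal E$ with
\begin{equation}\label{Eprime}
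w(\mathcal E')\ge\tfrac15,\qquad T_*(x_t)\ge N^{n/8}\quad(x\in\mathcal E').
\end{equation}

We next bound the weight of these levels. Let $m_j'$ be the soliton numbers of $x_t$. Then $w(x)/w(x_t)\le\prod_{j\le N}\varphi_j$, where
\[
\varphi_j=\frac{b_j(P_j,m_j)}{b_j(P_j-\Delta_j,m_j')}.
\]
We apply Lemma \ref{product}, restricted to $\lambda N/3\le\ell_0\le\lambda N$. Omit the index $j$ and put $v=\Delta/(P-\Delta)\le1/7$. We have
\[
\frac{b(P,m)}{b(P-\Delta,m)}\le(1-\theta)^\Delta e^{vm},\qquad\sum_mb(P,m)e^{vm}=\bigl(1-a(e^v-1)\bigr)^{-P}.
\]
Since $1-\theta=(1+a)^{-1}$ and $Pv=\Delta(1+v)$, the terms of first order cancel. When $m_j'=m_j$ we can thus take
\[
\log C_j=a_j^2\Delta_j+\frac{Ca_j\Delta_j^2}{\lambda N}.
\]
By (\ref{theta}) and (\ref{Delta}), these quantities sum to $O(n'+n'^2/(\lambda^2N))=O(n')$.

The added solitons cost further factors, which we read off from (\ref{steps}). For $j=1$ the factor is at most $\theta_1^{-t}\le5^{n'}$. For $n<j\le2n$, the function $\varphi_j$ acquires a factor at most $(m+1)/(\theta(P-\Delta))$. The law $b(P,\cdot)$ tilted by $e^{vm}$ has mean $O(\theta P)$, so $C_j$ is multiplied by at most
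\[
C\Bigl(1+\frac1{\theta_j\lambda N}\Bigr)\le CN^{2\delta}.
\]
Here we used $\theta_j\ge\lambda^2N^{-2\delta}/4$ and $\lambda^3N\ge1$. Altogether
\[
\sum_{x\in\mathcal E}\frac{w(x)^2}{w(x_t)}\le N^{(2\delta+o(1))n}.
\]
The Cauchy--Schwarz inequality and (\ref{Eprime}) now give $\sum_{x\in\mathcal E'}w(x_t)\ge N^{-(2\delta+o(1))n}$.

By (\ref{tilt}), passing to half filling loses at most a factor $e^{-\lambda^2N/2}=N^{-(50\delta+o(1))n}$. Lemma \ref{sym} applies because $\ell_0\ge N^{2/3-o(1)}$. Hence
\[
\E\,T^\beta\ge N^{(\beta/8-52\delta-o(1))n},
\]
and $\beta/8-52\delta>0$.
\end{proof}

\section{Concluding remarks}

We have determined the fundamental cycle of a random state below half filling on two scales. The number of soliton lengths selects a peak of the distribution, and the small prime factors of the $P_k$ produce Gaussian fluctuations within it. Theorems \ref{thm:mean} and \ref{thm:half} show that the mean return time of the pBBS grows faster than any power of $N$ and more slowly than any exponential. It thus lies between the two types of growth used to classify reversible cellular automata in \cite{SKGP}.

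Several questions remain open. At half filling we have found neither the constant in Theorem \ref{thm:half} nor a limit law. The number of cycles of the pBBS is governed by $\E\,T^{-1}$, and our method does not give the negative moments. It would also be natural to treat larger box capacities and several kinds of balls.

\appendix
\section{Proof of (\ref{weight})}

Put $u_k=1-q^k$. Then $\theta_k=q^ku_1^2/u_{k+1}^2$ and $1-\theta_k=u_ku_{k+2}/u_{k+1}^2$. Since $u_1/u_2=1-\rho$, telescoping gives
\[
\prod_{j\ge1}(1-\theta_j)=1-\rho,\qquad\prod_{j<k}(1-\theta_j)^{k-j}=(1-\rho)^k\,\frac{u_{k+1}}{u_1}.
\]
Hence $\theta_k\prod_{j<k}(1-\theta_j)^{2(k-j)}=(\rho(1-\rho))^k$. By (\ref{Pk}),
\[
\prod_k\theta_k^{m_k}(1-\theta_k)^{P_k}=(1-\rho)^{\ell_0}\bigl(\rho(1-\rho)\bigr)^M=\rho^M(1-\rho)^{N-M}.
\]
This is the probability of each single state of the level. Multiplying by (\ref{Omega}) gives (\ref{weight}).

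\section{Proof of Corollary \ref{RH}}

By Theorem \ref{thm:law}, the replacement is valid exactly when $\Psi(\kappa)-\kappa\log\kappa+\kappa=o(\sigma)$. For $1<\Re z<2$ we have
\begin{equation}\label{mellin}
\int_0^\infty\Psi(u)u^{-z-1}\,du=-\Gamma(-z)\frac{\zeta'(z)}{\zeta(z)}.
\end{equation}
Mellin inversion and a shift of the contour to $\Re z=1/4$ give, as in \cite{Zach} and under the Riemann hypothesis,
\[
\Psi(u)=u\log u-u-\sum_\varrho\Gamma(-\varrho)u^\varrho+O(u^{1/4}),
\]
where $\varrho$ runs over the nontrivial zeros. The series $\sum|\Gamma(-\varrho)|$ converges. Hence $\Psi(u)-u\log u+u=O(\sqrt u)$, which is enough.

Conversely, suppose that the replacement is valid. Consecutive values of $\kappa$ have bounded gaps, and $\Psi'(u)=O(\log u)$. Therefore $\Psi(u)-u\log u+u=O(\sqrt u\log u)$ for all real $u\ge2$. The left side of (\ref{mellin}) then continues to $1/2<\Re z<2$ with no pole other than $z=1$. Since $\Gamma$ has no zeros, $\zeta$ has no zero with $\Re z>1/2$.

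\end{document}
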